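\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\title{Rainbow cycles of all lengths in strongly edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is strongly edge-colored if the edges of each color form an induced matching, and a subgraph is rainbow if it repeats no color. Ding, Hu and Jiang determined, for large $n$, which strongly edge-colored $n$-vertex graphs of minimum degree at least $\frac n2$ have a rainbow Hamilton cycle. We weaken their hypothesis to Ore's degree sum condition and strengthen their conclusion to rainbow cycles of every length. The only exceptions are odd cycles in $K_{n/2,n/2}$ and Hamilton cycles in their extremal graphs. We also obtain, for large $n$, the optimal minimum degree conditions for rainbow vertex-pancyclicity, edge-pancyclicity and panconnectivity. Finally, we prove the rainbow matching conjecture of Wang, Yan and Yu for graphs of every order.
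\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. An edge-colored graph is \textit{strongly edge-colored} if the edges of each color form an induced matching, and it is \textit{rainbow} if no two of its edges have the same color. We write $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree of $G$. The minimum of $d(x)+d(y)$ over distinct nonadjacent vertices $x,y$ is denoted by $\sigma_2(G)$, with $\sigma_2(G)=\infty$ if $G$ is complete. The length of a path or cycle is its number of edges.

Dirac's theorem on Hamilton cycles has two classical refinements. Ore \cite{Ore} replaced the condition $\delta(G)\ge \frac n2$ on an $n$-vertex graph by $\sigma_2(G)\ge n$. Bondy \cite{Bondy} showed that Ore's condition forces cycles of all lengths from $3$ to $n$, unless $G=K_{n/2,n/2}$.

For strongly edge-colored graphs, Cheng, Sun, Tan and Wang \cite{CSTW} found a rainbow Hamilton cycle when $\delta(G)\ge\frac{2n}3$, and conjectured that $\delta(G)\ge\frac{n+1}2$ suffices. Rainbow cycles of all lengths have been obtained near the first of these bounds. They pass through any given vertex when $\delta(G)\ge\frac{2n}{3}$ (Wang and Qian \cite{WQ}) and through any given edge when $\delta(G)\ge\frac{2n+1}{3}$ (Li and Li \cite{LL}). Zhao and Huang \cite{ZH} treated two given vertices when $\delta(G)\ge\frac{2n}{3}+1$.

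Ding, Hu and Jiang \cite{DHJ} recently proved the conjecture for large $n$, building on work of Coulson and Perarnau \cite{CP}. Call a strongly edge-colored graph $G$ \textit{exceptional} if, for some integer $d\ge1$, there is a partition $V(G)=V_1\cup V_2$ with $|V_2|-|V_1|=2d$ such that $G[V_2]$ is $d$-regular and has exactly $2d-1$ colors. A Hamilton cycle of such a graph has at least $2d$ edges inside $V_2$, so it is never rainbow.

\begin{theorem}[Ding, Hu and Jiang, \cite{DHJ}]\label{old}
For sufficiently large $n$, a strongly edge-colored $n$-vertex graph $G$ with $\delta(G)\ge\frac n2$ has a rainbow Hamilton cycle unless it is exceptional.
\end{theorem}

They pointed to rainbow pancyclicity as a further problem. Our main result makes both Ore's and Bondy's refinements to Theorem~\ref{old}.

\begin{theorem}\label{main}
There exists $n_0$ with the following property. Let $G$ be a strongly edge-colored graph on $n\ge n_0$ vertices with $\sigma_2(G)\ge n$, and let $3\le\ell\le n$. Then $G$ has a rainbow cycle of length $\ell$, unless
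\begin{itemize}
\item $\ell$ is odd and $G=K_{n/2,n/2}$, or
\item $\ell=n$ and $G$ is exceptional.
\end{itemize}
\end{theorem}

Both families have $\sigma_2(G)\le n$, so $\sigma_2(G)\ge n+1$ gives every length without exception. Our second theorem allows a part of the cycle to be prescribed.

\begin{theorem}\label{paths}
There exists $m_0$ with the following property. Let $u,v$ be distinct vertices of a strongly edge-colored graph $G$, and suppose that $H=G-\{u,v\}$ has $m\ge m_0$ vertices. If $\delta(H)\ge\frac m2$ and each of $u,v$ has at least $\frac m2+1$ neighbors in $H$, then $G$ has a rainbow $u$--$v$ path of every length from $2$ to $m+1$.
\end{theorem}

\begin{cor}\label{cor}
There exists $n_0$ such that every strongly edge-colored graph $G$ on $n\ge n_0$ vertices satisfies the following.
\begin{enumerate}
\item[\rm(i)] If $0\le f\le n-n_0$ and $\delta(G)\ge\frac{n+f+1}2$, then every rainbow path of length $f$ lies in a rainbow cycle of every length from $\max\{3,f+2\}$ to $n$.
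\item[\rm(ii)] If $\delta(G)\ge\frac{n+2}2$, then any two vertices are joined by a rainbow path of every length from $2$ to $n-1$.
\end{enumerate}
\end{cor}

The cases $f=0$ and $f=1$ of (i) are rainbow vertex-pancyclicity and edge-pancyclicity, and (ii) is rainbow panconnectivity. All these bounds are optimal. Let $V_1$ consist of $s\ge f+2$ vertices adjacent to all others, where $s-f$ is even, and let $V_2$ consist of $s-f+2$ vertices inducing a monochromatic perfect matching. Give every other edge its own color. The minimum degree is $\frac{n+f}{2}$, and a Hamilton cycle with at least $f$ edges inside $V_1$ has at least two edges inside $V_2$. The example with $f=1$ also serves for (ii).

The last problem we consider concerns matchings. Wang, Yan and Yu \cite{WYY} proved that a strongly edge-colored graph with minimum degree $\delta$ and $n\ge2\delta+2$ vertices has a rainbow matching of size $\delta$. They conjectured the same for $n\in\{2\delta,2\delta+1\}$. The case $n=2\delta+1$ is due to Cheng, Tan and Wang \cite{CTW}, and the case $n=2\delta$ was obtained in \cite{DHJ} for large $n$. We prove the whole conjecture by an elementary argument.

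\begin{theorem}\label{PM}
Every strongly edge-colored graph with minimum degree $\delta$ and at least $2\delta$ vertices has a rainbow matching of size $\delta$.
\end{theorem}

\noindent\textbf{Notations.} The color of an edge $e$ is $c(e)$. To \textit{delete a color} is to delete all edges of that color. A \textit{linear forest} is a vertex-disjoint union of nontrivial paths. For vertex sets $X,Y$, which may overlap, $e(X,Y)$ counts the ordered pairs in $X\times Y$ that are adjacent. Given a partition into two parts, an edge between the parts is \textit{crossing}. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

\section{Preliminaries}

\subsection{Strong edge-colorings and robust expansion}

Two edges of the same color are disjoint, and no edge joins them. This gives the following facts, which we use throughout.

\begin{obs}\label{basic}
In a strongly edge-colored graph,
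\begin{enumerate}
\item[\rm(i)] the edges meeting a given clique have distinct colors;
\item[\rm(ii)] every complete bipartite subgraph is rainbow, even together with one edge inside a part;
\item[\rm(iii)] if the color of an edge $g$ appears at a vertex $x\notin g$, then $x$ is adjacent to neither end of $g$.
\end{enumerate}
\end{obs}

For a vertex set $X$ in an $n$-vertex graph $G$, let $RN_\nu(X)$ be the set of vertices with at least $\nu n$ neighbors in $X$. We call $G$ a \textit{robust $(\nu,\tau)$-expander} if $|RN_\nu(X)|\ge|X|+\nu n$ whenever $\tau n\le|X|\le(1-\tau)n$. We need two known results. The second was deduced in \cite{DHJ} from the first and \cite[Theorem 7.1]{CP}.

\begin{theorem}[Ruzsa and Szemer\'edi, \cite{RS}]\label{RS}
An $n$-vertex graph that is a union of at most $n$ induced matchings has $o(n^2)$ edges.
\end{theorem}

\begin{lemma}[Lemma 3.1, \cite{DHJ}]\label{tool}
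Let $1/n\ll\nu\ll\tau\ll\gamma<1$. Every strongly edge-colored robust $(\nu,\tau)$-expander with $n$ vertices and minimum degree at least $\gamma n$ has a rainbow Hamilton cycle.
\end{lemma}

Robust expansion survives small changes to the graph.

\begin{lemma}\label{stable}
Let $1/n\ll\nu\ll\tau\ll1$, and let $G$ be an $n$-vertex robust $(\nu,\tau)$-expander. Form $G'$ by deleting at most $\nu n/10$ vertices, then deleting at most $\nu^2n^2/100$ edges, and then possibly adding one new vertex with arbitrary neighbors. Then $G'$ is a robust $(\nu/2,2\tau)$-expander.
\end{lemma}

\begin{proof}
Let $n'=|V(G')|$, and let $X\subseteq V(G')$ satisfy $2\tau n'\le|X|\le(1-2\tau)n'$. In $G$ we have $|RN_\nu(X\cap V(G))|\ge|X|-1+\nu n$. At most $0.1\nu n$ of these vertices are deleted, and at most $0.08\nu n$ lose more than $\nu n/4$ edges in the second step. The others have at least $3\nu n/4$ neighbors in $X$ in $G'$.
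\end{proof}

\subsection{The structure of graphs with large degree sums}

An $n$-vertex graph is a \textit{$(\xi,\eta)$-two-clique} if it has a partition into nonempty parts $A,B$ such that
\begin{enumerate}
\item[(A1)] every vertex has at least $\eta n$ neighbors in its own part;
\item[(A2)] each part contains at most $\xi n^2$ nonadjacent pairs.
\end{enumerate}
The parts may have very different sizes. The graph is a \textit{$(\xi,\eta)$-biclique} if it has a partition $V_1,V_2$ such that
\begin{enumerate}
\item[(B1)] $\bigl||V_1|-|V_2|\bigr|\le\xi n$;
\item[(B2)] every vertex has at least $\eta n$ neighbors in the other part;
\item[(B3)] all but at most $\xi n$ vertices are \textit{typical}, that is, have at most $\xi n$ non-neighbors in the other part.
\end{enumerate}
The next lemma is a degree sum version of the trichotomy of K\"uhn, Lapinskas and Osthus \cite{KLO}.

\begin{lemma}\label{tri}
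Let $1/n\ll\nu\ll\xi\ll\tau\ll\eps\ll1$. An $n$-vertex graph $G$ with $\delta(G)\ge\eps n$ and $\sigma_2(G)\ge n-2$ is a robust $(\nu,\tau)$-expander, a $(\xi,\eps/3)$-two-clique, or a $(\xi,\eps/3)$-biclique.
\end{lemma}

\begin{proof}
In this proof, $o(\cdot)$ refers to $\nu\to0$ and $n\to\infty$ with the other constants fixed. Put $V=V(G)$. Suppose that $X$ violates robust expansion, and let $Y=V\setminus RN_\nu(X)$. Then
\[
|X|,|Y|\ge\tau n/2,\qquad |X|+|Y|\ge(1-\nu)n,\qquad e(X,Y)\le\nu n^2 .
\]
Let $m_X$ and $m_Y$ count the nonadjacent pairs in $X\times(V\setminus Y)$ and $Y\times(V\setminus X)$, respectively. Almost all pairs in $X\times Y$ consist of distinct nonadjacent vertices. Averaging $d(x)+d(y)$ over $X\times Y$ therefore gives
\[
n-o(n)\le\Bigl(n-|Y|-\frac{m_X}{|X|}\Bigr)+\Bigl(n-|X|-\frac{m_Y}{|Y|}\Bigr)+o(n).
\]
Hence $|X|+|Y|=n+o(n)$ and $m_X+m_Y=o(n^2)$. Let $I=X\cap Y$. Each pair in $I\times(X\setminus Y)$ is counted by $m_X$ or by $e(Y,X)$, and similarly for $I\times(Y\setminus X)$. So $|I|\,|X\triangle Y|=o(n^2)$, and one of these two sets has size $o(n)$.

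If $|I|=o(n)$, then $Y$ differs from $V\setminus X$ in $o(n)$ vertices. Thus $X$ and $V\setminus X$ each contain $o(n^2)$ nonadjacent pairs, and there are $o(n^2)$ crossing edges. Since $\delta(G)\ge\eps n$, only $o(n)$ vertices have fewer than $\eps n/2$ neighbors in their own part. Moving them all to the other part gives a $(\xi,\eps/3)$-two-clique.

If $|X\triangle Y|=o(n)$, then $|X|=n/2+o(n)$ and only $o(n^2)$ edges between $X$ and $V\setminus X$ are missing. Moving the $o(n)$ vertices with fewer than $\eps n/2$ neighbors in the other part gives a $(\xi,\eps/3)$-biclique.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{paths}}

We first find rainbow paths with given ends and given length in each of the three kinds of graphs (Lemmas \ref{exp}, \ref{two} and \ref{bip}). Section~\ref{finish} deals with bounded lengths and with vertices of small degree, and completes the proofs.

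\subsection{Robust expanders}

\begin{lemma}\label{exp}
Let $1/n\ll1/L\ll\nu\ll\tau\ll\gamma<1$, and let $G$ be a strongly edge-colored $n$-vertex robust $(\nu,\tau)$-expander with $\delta(G)\ge\gamma n$. For $L\le\ell\le n-1$, any two distinct vertices $u,v$ are joined by a rainbow path of length $\ell$, and every vertex lies on a rainbow cycle of length $\ell+1$.
\end{lemma}

\begin{proof}
The assertion on cycles follows from the one on paths: take an edge $uv$, delete its color, and use Lemma~\ref{stable}. Put $t=\lceil1/\nu\rceil+2$ and $p=\nu^2/100$.

We claim that any two distinct vertices $x,y$ are joined by a rainbow path of length $t$ whose internal vertices and colors avoid given sets of size at most $\nu n/10$. Let $X_1=N(x)$ and $X_{i+1}=RN_\nu(X_i)$. The sizes of these sets grow by at least $\nu n$ until they exceed $(1-\tau)n$. All later sets equal $V(G)$, because $\gamma>\tau+\nu$. So $x_t:=y$ lies in $X_t$. Now choose $x_i\in X_i\cap N(x_{i+1})$ for $i=t-1,\dots,1$. Each step has at least $\nu n$ candidates. A used or forbidden vertex excludes at most one of them, and a used or forbidden color at most two (allowing for the last edge $xx_1$). This proves the claim.

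\medskip\noindent\textbf{Case 1.} $\ell\le(1-3p)n$.

For each pair of vertices, use the claim to fix $\lfloor\sqrt n\rfloor$ rainbow paths of length $t$ joining it, no two sharing an internal vertex or a color. Reserve each vertex and each color independently with probability $p$. Call a path reserved if its internal vertices and its colors are reserved. By Chernoff's bound, there is an outcome in which at most $2pn$ vertices are reserved, at most $2pn$ reserved colors appear at each vertex, and each pair has at least $3t$ reserved paths among those fixed for it.

Delete $u$, $v$, and the reserved vertices and colors. By Lemmas \ref{stable} and \ref{tool}, the remaining graph has a rainbow Hamilton cycle. Take a subpath of it of length $\ell-2t$, with ends $x,y$. Add a reserved $u$--$x$ path avoiding $v$. Then add a reserved $y$--$v$ path avoiding $u$ and the internal vertices and colors of the previous one; these conditions exclude at most $2t$ paths.

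\medskip\noindent\textbf{Case 2.} $\ell>(1-3p)n$.

Since $\sum_z|N(z)\cap N(v)|\ge\gamma^2n^2$, some $z\notin\{u,v\}$ has at least $\gamma^2n/2$ common neighbors with $v$. Take a rainbow $u$--$z$ path $Q$ of length $t$ avoiding $v$, and discard $n-1-\ell$ vertices outside $V(Q)\cup\{v\}$. Choose a set $W$ of $\lfloor\gamma^2n/10\rfloor$ remaining common neighbors of $z$ and $v$, outside $Q$, so that no edge between $\{z,v\}$ and $W$ has a color of $Q$. These edges have distinct colors by Observation~\ref{basic}(ii).

Delete $V(Q)\cup\{v\}$, the colors of $Q$, and the colors between $\{z,v\}$ and $W$. Then add a new vertex $w$, joined to $W$ in new distinct colors. The resulting graph has minimum degree at least $\gamma^2n/20$. By Theorem~\ref{RS} and Lemma~\ref{stable}, it is a robust $(\nu/2,2\tau)$-expander, so it has a rainbow Hamilton cycle $C$. Let $x,y$ be the neighbors of $w$ on $C$. Then $Q$, $zx$, $C-w$ and $yv$ form the required path.
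\end{proof}

\subsection{Graphs close to two cliques}

Ore's condition provides crossing edges of different colors.

\begin{lemma}\label{bridge}
Let $G$ be strongly edge-colored with $\sigma_2(G)\ge|V(G)|$. Every partition $A,B$ of $V(G)$ with $|A|,|B|\ge2$ has two disjoint crossing edges of different colors.
\end{lemma}

\begin{proof}
By Ore's theorem $G$ is $2$-connected, so there are disjoint edges $ab,a'b'$ with $a,a'\in A$ and $b,b'\in B$. Suppose they have the same color. Then $a$ and $b'$ are nonadjacent, so they have a common neighbor $w$, and $w\notin\{a',b\}$. Take $ab,wb'$ if $w\in A$, and $aw,a'b'$ if $w\in B$.
\end{proof}

\begin{lemma}\label{two}
Let $1/n\ll1/L\ll\xi\ll\eta$, and let $u,v$ be distinct vertices of a strongly edge-colored $n$-vertex $(\xi,\eta)$-two-clique $G$. Suppose that $G-\{u,v\}$ has a rainbow matching of crossing edges, of size one if $u,v$ lie in different parts and of size two otherwise. Then $G$ has a rainbow $u$--$v$ path of every length from $L$ to $n-1$.
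\end{lemma}

\begin{proof}
Suppose first that $u,v\in A$, and let the matching be $ab,a'b'$ with $a,a'\in A$. There are at least $\eta^2n^2/2$ paths $uxya'$ in $G[A]$. One of them avoids $v$, $a$ and the two colors of the matching, so $uxya'b'$ is rainbow. Delete $u,x,y,a'$ and the four colors of this path, and let $b'$ take the role of $u$. Degrees drop by at most $8$, which does not affect the estimates below. Thus we may assume that $u\in B$, $v\in A$ and the matching is $ab$, provided we obtain all lengths from $L-4$ on.

Give each color an independent uniformly random sign. Let $s(xy)$ be the sign of $c(xy)$, and put $s(xy)=0$ if $xy$ is not an edge. By Observation~\ref{basic}(ii), for distinct $x,x'\in A$ both
\[
\sum_{y\in A}s(xy)\qquad\text{and}\qquad\sum_{y\in A}s(xy)s(x'y)
\]
are sums of independent signs. By Chernoff's bound we can fix the signs so that all these sums, and their analogues in $B$, are at most $n^{2/3}$ in absolute value. Let $G_A$ consist of the positive edges in $A$ and $G_B$ of the negative edges in $B$, with the color $c(ab)$ deleted. Both graphs have minimum degree at least $\eta n/3$.

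Choose $\xi\ll\nu\ll\tau\ll\eta$, and let $X\subseteq A$ with $|X|\ge\tau|A|$. By (A2), all but at most $\tau|A|/4$ vertices of $A$ have at least $3|X|/4$ neighbors in $X$. Moreover,
\[
\sum_{y\in A}\Bigl(\sum_{x\in X}s(xy)\Bigr)^2\le2n^{8/3},
\]
so the inner sum exceeds $|X|/4$ in absolute value for only $O(n^{2/3})$ vertices $y$. Hence all but at most $\tau|A|/2$ vertices of $G_A$ have at least $|X|/4-1$ neighbors in $X$. It follows that $G_A$ is a robust $(\nu,\tau)$-expander, and likewise $G_B$.

By Lemma~\ref{exp}, $G_A$ has rainbow $a$--$v$ paths of all lengths from $\lceil L/4\rceil$ to $|A|-1$, and $G_B$ has rainbow $u$--$b$ paths of all lengths from $\lceil L/4\rceil$ to $|B|-1$. Join two of them by the edge $ab$.
\end{proof}

\subsection{Graphs close to $K_{n/2,n/2}$}

When we seek a $u$--$v$ path in a biclique, we give $u$ and $v$ weight $\frac12$ and all other vertices weight $1$. The \textit{imbalance} $\kappa$ is the weight of $V_2$ minus the weight of $V_1$; it is an integer. A \textit{suitable forest} is a rainbow linear forest in $G[V_2]$ in which $u$ and $v$ have degree at most one and no component contains both of them.

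\begin{lemma}\label{bip}
Let $1/n\ll\xi\ll\eta$, and let $u,v$ be distinct vertices of a strongly edge-colored $n$-vertex $(\xi,\eta)$-biclique $G$ with $\kappa\ge0$. Let $20\le\ell\le n-1$ and $r=n-1-\ell$. Put $j=\kappa-r$ if $r\le\kappa$, and otherwise let $j\in\{0,1\}$ have the parity of $r-\kappa$. If there is a suitable forest $F$ with $j$ edges, then $G$ has a rainbow $u$--$v$ path of length $\ell$.
\end{lemma}

\begin{proof}
Let $x\ne y$, and let $3\le t\le\eta n/20$, with $t$ odd if and only if $x,y$ lie in different parts. Then there is a rainbow $x$--$y$ path of $t$ crossing edges whose internal vertices are typical, and whose internal vertices and colors avoid given sets of size at most $\eta n/20$. Indeed, first choose the neighbor $y'$ of $y$, and then proceed greedily from $x$, taking the last vertex adjacent to $y'$. By (B2) and (B3) each step has at least $(\eta-2\xi)n$ candidates, of which used or forbidden vertices and colors exclude fewer than $\eta n/2$. Call such a path a \textit{link}.

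Consider the components of $F$, together with $u$ and $v$ as trivial paths if they are not in $F$. If $\ell>\eta n/40$, include also every remaining vertex that is not typical. Join these pieces by links of length $3$ or $4$ into a rainbow $u$--$v$ path $P$. Since $j\le2\xi n$, its length $\ell_0$ is at most $15\xi n$. The vertices of $P$ in $V_2$ and in $V_1$ have total weights $(\ell_0+j)/2$ and $(\ell_0-j)/2$. So, with $q=(\ell-\ell_0)/2$,
\[
|V_2\setminus V(P)|=q+\frac{r+\kappa-j}{2},\qquad |V_1\setminus V(P)|=q+\frac{r-\kappa+j}{2}.
\]
By the choice of $j$, both fractions are nonnegative integers. In particular $q$ is an integer. If $\ell\le\eta n/40$, then $j\le1$ and $\ell_0\le9$, and we replace one link by a link with $2q$ more edges.

Suppose now that $\ell>\eta n/40$, so $q\ge\eta n/100$. Take an edge $xy$ between internal vertices of a link, and $q$ vertices outside $P$ from each part. On these $2q+2$ typical vertices, let $K$ be the graph of crossing edges whose colors do not appear on $P$. It suffices to replace $xy$ by a rainbow Hamilton $x$--$y$ path of $K$.

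Order $V(K)$ as $x=z_0,z_1,\dots,z_{2q+1}=y$, alternating between the parts, so that the consecutive pairs that are edges of $K$ carry as many colors as possible. Call a pair \textit{new} if it is an edge of $K$ and has none of these colors. A vertex $z$ is nonadjacent in $K$ to at most $16\xi n$ vertices of the other side of $K$. By Observation~\ref{basic}(iii) and (B3), at most $2\xi n+2$ consecutive pairs have a color appearing at $z$. Hence all but at most $19\xi n$ of the pairs between $z$ and the other side of $K$ are new.

Suppose that some $z_iz_{i+1}$ is not an edge of $K$, or shares its color with another consecutive pair. At least $q-2$ indices $i'\in\{0,\dots,2q\}$ have $|i'-i|$ odd and at least $3$. For one of them, both $z_iz_{i'}$ and $z_{i+1}z_{i'+1}$ are new. Reversing the segment in between replaces $z_iz_{i+1}$ and $z_{i'}z_{i'+1}$ by these two pairs, and preserves the ends and the alternation. If $z_{i'}z_{i'+1}\in E(K)$, the two new colors differ and at most one color is lost. Otherwise no color is lost and at least one is gained. Either case contradicts the choice of the ordering.
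\end{proof}

To find a suitable forest, we first adjust the partition, as is done for the superextremal bicliques of \cite{CP}.

\begin{lemma}\label{balance}
Let $1/n\ll\xi\ll\eta$. Weight the vertices of an $n$-vertex $(\xi,\eta)$-biclique $G$ either as above or all by $1$. Then $G$ is a $(3\xi,\eta/2)$-biclique with a partition for which $\kappa\ge0$, and either $\kappa\le1$ or $\Delta(G[V_2])\le\eta n$.
\end{lemma}

\begin{proof}
Name the parts so that $\kappa\ge0$. While $\kappa\ge2$ and some vertex of $V_2$ has more than $\eta n$ neighbors in $V_2$, move it to $V_1$. Each move lowers $\kappa$ by $1$ or $2$, so there are at most $\xi n+1$ moves.
\end{proof}

The next lemma takes the place of \cite[Lemma 3.11]{DHJ}.

\begin{lemma}\label{heavy}
Let $k\ge1$ be an integer, and let $J$ be a strongly edge-colored $N$-vertex graph with $\sigma_2(J)\ge k$ and $k,\Delta(J)\le N/1000$. Call a color \emph{heavy} if it has more than $2k$ edges in $J$, and \emph{light} otherwise. Then $J$ has a rainbow matching of size $k+1$, or it has at least $k-1$ heavy colors.

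Consequently, $J$ has a rainbow matching of size $k-1$. It has one of size $k$ unless it is $\frac k2$-regular and has exactly $k-1$ colors.
\end{lemma}

\begin{proof}
Note first that
\begin{equation}\label{extend}
\text{every heavy color has an edge disjoint from any given $k$ or fewer edges.}
\end{equation}
Let $h$ be the number of heavy colors, and suppose that $s=k-1-h\ge1$. The vertices of degree less than $k/2$ form a clique, so there are at most $k$ of them. Let $T$ consist of these and of all vertices on at least $s/2$ light edges. An edge with both ends outside $T$ would have at least $k-1=h+s$ distinct colors at its ends, fewer than $s$ of them light. So $T$ meets every edge.

If $|T|\ge N/4$, there are at least $(N/4-k)s/4$ light edges. Otherwise $J$ has at least $3kN/8$ edges, and at most $h|T|\le kN/4$ of them are heavy. In both cases there are at least $sN/20$ light edges. Each shares a vertex or a color with at most $2\Delta(J)+2k\le N/250$ light edges, including itself. So we can greedily choose a rainbow matching of $s+2$ light edges. By \eqref{extend}, it extends to a rainbow matching of size $s+2+h=k+1$.

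By \eqref{extend} again, $J$ always has a rainbow matching of size $k-1$, and has one of size $k$ unless it has exactly $k-1$ colors. In the latter case $d(x)+d(y)\le k$ for every edge $xy$. Suppose that $d(x)<k/2$ for some $x$. The non-neighbors of $x$ then have degree greater than $k/2$, so they form an independent set. All their neighbors thus lie in $N(x)$, which is too small. Hence $\delta(J)\ge k/2$, and $J$ is $\frac k2$-regular.
\end{proof}

\subsection{Completing the proofs}\label{finish}

From now on we fix
\[
1/n\ll1/L\ll\nu\ll\xi\ll\tau\ll\eps\ll1 .
\]

\begin{lemma}\label{long}
Let $G$ be a strongly edge-colored $n$-vertex graph with $\sigma_2(G)\ge n$ and $\delta(G)\ge\eps n$, and let $L<\ell\le n$. Apart from the two exceptions in Theorem~\ref{main}, every vertex $u$ lies on a rainbow cycle of length $\ell$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tri}. Robust expanders are covered by Lemma~\ref{exp}. In the other two cases we choose an edge $uv$, delete its color, and find a rainbow $u$--$v$ path of length $\ell-1$. The deletion changes the parameters of a two-clique or biclique negligibly.

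In a two-clique, take the two edges given by Lemma~\ref{bridge}. If one of them contains $u$, let it be $uv$. Otherwise let $uv$ be an edge inside the part of $u$ that avoids their vertices and colors. Then Lemma~\ref{two} applies.

In a biclique, apply Lemma~\ref{balance} with all weights $1$. Put $k=|V_2|-|V_1|$ and $J=G[V_2]$, so that $\sigma_2(J)\ge n-2|V_1|=k$. Define $j$ as in Lemma~\ref{bip} with $\kappa=k$ and $r=n-\ell$. Thus $j=k$ if $\ell=n$, and $j\le\max\{k-1,1\}$ otherwise. We check that there is a rainbow matching $F$ of size $j$ in $J$.
\begin{itemize}
\item If $k\ge2$, Lemma~\ref{heavy} provides $F$ unless $\ell=n$ and $G$ is exceptional.
\item If $k=1$, then $j\le1$ and $J$ has an edge.
\item If $k=0$, an edge is needed only for odd $\ell$. Unless $G=K_{n/2,n/2}$, some part contains an edge, and we name that part $V_2$.
\end{itemize}
Choose a crossing edge $uv$ with $v\notin V(F)$ whose color is not on $F$. For these $u,v$ the imbalance is $k$ and $F$ is suitable, so Lemma~\ref{bip} applies.
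\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The graph $K_{n/2,n/2}$ is rainbow, so assume that $G$ is not this graph. Let $\bar d$ and $\bar e$ denote degrees and the number of edges in the complement of $G$. Summing $\bar d(x)+\bar d(y)\le n-2$ over the edges of the complement gives
\[
4\bar e^{\,2}/n\le\sum_x\bar d(x)^2\le(n-2)\bar e .
\]
Hence $G$ has at least $n^2/4$ edges. By a theorem of Simonovits \cite{Sim}, every sufficiently large $n$-vertex graph with at least $n^2/4$ edges, other than $K_{n/2,n/2}$, contains $K_{L,L}$ with an extra edge inside one part. This subgraph is rainbow and contains cycles of all lengths from $3$ to $L$.

By Lemma~\ref{long}, it remains to treat $\ell>L$ when some vertex $x_0$ has degree less than $\eps n$. The set $A$ of vertices of degree less than $n/2$ is a clique containing $x_0$, so $|A|\le\eps n+1$. Put $B=V(G)\setminus A$. There is a path $Q$ whose set of internal vertices is $A$ and whose ends $x,y$ lie in $B$. This follows from Lemma~\ref{bridge} if $|A|\ge2$, and from $\delta(G)\ge2$ otherwise. By Observation~\ref{basic}(i), $Q$ is rainbow.

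Let $G'$ be $G[B]$ with the colors of $Q$ deleted. Each vertex of $B$ loses at most $2\eps n+3$ edges, so $\delta(G')\ge n/3$. The non-neighbors of $x_0$ have degree at least $(1-4\eps)n$ in $G'$, and they include all but at most $\eps n$ vertices of $B$. Therefore $G'$ is a robust $(\nu,10\eps)$-expander, and we can apply Lemma~\ref{exp} with $\gamma=1/3$. If $\ell\le|B|$, it gives the cycle inside $G'$. Otherwise it gives a rainbow $x$--$y$ path of length $\ell-|A|-1$ in $G'$, which we join to $Q$.
\end{proof}

For bounded lengths with prescribed vertices, call an edge \textit{flexible} if it lies in a complete bipartite subgraph with at least $L+10$ vertices in each part. A flexible edge $e$ of a rainbow path or cycle $R$ with at most four edges can be replaced by a path of any odd length up to $L$, keeping $R$ rainbow. Indeed, the complete bipartite subgraph is rainbow, so removing at most six vertices outside $e$ clears it of the other vertices and colors of $R$.

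\begin{lemma}\label{flex}
Let $1/m\ll1/L$, and let $H$ be an $m$-vertex induced subgraph of $G$ such that every vertex of $G$ has at least $m/2$ neighbors in $H$. If distinct vertices $x,y$ of $G$ have a common neighbor in $H$, then they have a common neighbor $z$ in $H$ such that $xz$ or $yz$ is flexible.
\end{lemma}

\begin{proof}
Take all neighborhoods in $H$, and let $I=N(x)\cap N(y)$. If $|N(x)\cup N(y)|\ge0.6m$, every vertex has at least $0.1m$ neighbors in this union. Then any $z\in I$ satisfies $e(N(z),N(x))+e(N(z),N(y))\ge m^2/20$. Otherwise $|I|\ge0.4m$, and the Cauchy--Schwarz inequality gives
\[
\sum_{z\in I}e(N(z),I)=\sum_{w\in V(H)}|N(w)\cap I|^2\ge|I|^2m/4 .
\]
In both cases, after possibly exchanging $x$ and $y$, some $z\in I$ has $e(N(z),N(x))\ge m^2/40$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there are completely joined sets $S\subseteq N(x)$ and $T\subseteq N(z)$ of size $L+10$. Then $S\cup\{z\}$ and $T\cup\{x\}$ are also completely joined.
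\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
Put $n=m+2$, and let $u'$ be a neighbor of $u$ in $H$. By the degree conditions, each of $u,u'$ has a common neighbor with $v$ in $H$. Lemma~\ref{flex} gives paths $uzv$ and $uu'z'v$, each with a flexible edge. Both are rainbow, so we obtain all lengths from $2$ to $L$.

For greater lengths, apply Lemma~\ref{tri} to $G$. Lemma~\ref{exp} handles robust expanders. For two-cliques, apply Lemma~\ref{bridge} to $H$ and then Lemma~\ref{two} to $G$. For bicliques, apply Lemma~\ref{balance} with weight $\frac12$ on $u,v$. By Lemma~\ref{bip}, it suffices to find a suitable forest with at least $\max\{\kappa,1\}$ edges.

Let $\rho=|V_2\cap\{u,v\}|$, $J=G[V_2\setminus\{u,v\}]$ and
\[
k=|V_2\cap V(H)|-|V_1\cap V(H)|=\kappa+1-\rho .
\]
Then $\delta(J)\ge k/2$, and each of $u,v$ has at least $k/2+1$ neighbors in $J$.

Suppose that $\kappa\le1$. If $k\ge1$, then $J$ has an edge. Otherwise $k\in\{-1,0\}$ and $\rho\ge1$, so one of $u,v$ lies in $V_2$ and has a neighbor in $J$. Either way we have a suitable edge.

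Now let $\kappa\ge2$, so $k\ge\kappa-1\ge1$. By Lemma~\ref{heavy}, we may assume that $J$ has $h\ge k-1$ heavy colors. Then $\kappa-h\le\rho\le2$. By \eqref{extend}, we are done if $\kappa\le h$, and otherwise we need only a suitable forest of $\kappa-h$ light edges. In the latter case we may assume $u\in V_2$. Let $z$ be a neighbor of $u$ in $J$. The edges from $u$ to $J$ and the edges of $J$ at $z$ carry at least $k+1$ distinct colors, so at least $\kappa-h$ light ones. This settles the case $\kappa-h=1$.

Finally let $\kappa-h=2$, so $\rho=2$ and $h=k-1$. If $J$ has a light edge, pair it with one of the light edges just found that has a different color. If not, then for each edge $e$ of $J$, the edges of $J$ meeting $e$ carry all $k-1$ heavy colors. As $J$ has no isolated vertex, Observation~\ref{basic}(i) shows that every edge from $\{u,v\}$ to $J$ is light. The vertex $v$ has at least two edges to $J$, and at most one of them contains $z$ or has color $c(uz)$, by Observation~\ref{basic}(iii). Another one forms the required forest with $uz$.
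\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (ii) is a special case of Theorem~\ref{paths}. For (i), first let $f\ge1$, and let the path be $P=p_0\dots p_f$. Delete its internal vertices and its colors, and put $m=n-f-1$. If $c(p_{i-1}p_i)$ appears at a vertex $z\notin V(P)$, then $z$ is not adjacent to $p_i$. So all but at most $f+1$ edges at $z$ survive and end outside $P$. In the same way, all but at most $f$ edges at $p_0$ survive and end outside $P$, and likewise at $p_f$. Hence Theorem~\ref{paths} applies with $u=p_0$ and $v=p_f$.

Now let $f=0$, and let $u$ be the given vertex. Since $\sigma_2(G)>n$, Lemma~\ref{long} gives the lengths above $L$. Put $H=G-u$. In $H$, the vertex $u$ has a common neighbor with each of its neighbors, and among any three neighbors of $u$ some two have a common neighbor. By Lemma~\ref{flex}, $u$ lies on a triangle and on a $4$-cycle, each with a flexible edge. These give the remaining lengths.
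\end{proof}

\section{Proof of Theorem \ref{PM}}

Summing degrees over a maximal clique is a known device for strong edge-colorings; see, for example, \cite{ZH}. Here we grow two cliques and compare the two sums.

\begin{proof}[Proof of Theorem \ref{PM}]
Suppose that $G$ has a strong edge-coloring with no rainbow matching of size $\delta$, and choose one with the most colors. It is well known that a graph with minimum degree $\delta$ and at least $2\delta$ vertices has a matching of size $\delta$. So some edge $uv$ has a repeated color. Giving $uv$ a new color creates a rainbow matching of size $\delta$, which must contain $uv$. Thus the original coloring has a rainbow matching $M$ of size $\delta-1$ that misses the adjacent vertices $u$ and $v$.

Call an edge \textit{fresh} if its color is not on $M$. Every fresh edge at $u$ ends in $V(M)$. Charge it to the edge of $M$ that it meets, and charge every other edge at $u$ to the edge of $M$ with the same color. Some edge of $M$ is charged twice, and by Observation~\ref{basic}(iii) both its ends are joined to $u$ by fresh edges. The same holds for $v$.

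Let $A$ be maximal among the cliques that consist of $u$ and the ends of some edges of $M$, and in which every edge outside $M$ is fresh. Define $B$ in the same way for $v$. The sizes $a=|A|$ and $b=|B|$ are odd, and we may assume $3\le a\le b$. The cliques are disjoint, since an edge $pp'\in M$ lying in both could be replaced by $up$ and $vp'$. Let $M_0$ be the set of edges of $M$ outside $A\cup B$, so $|M_0|=\delta-\frac{a+b}2$.

For $x\in A$ we define a perfect matching $M_x$ of $A\setminus\{x\}$. Let $M_u$ be the part of $M$ inside $A$. For $xx'\in M_u$, obtain $M_x$ by replacing $xx'$ with $ux'$. Define $M_y$ for $y\in B$ similarly. As $uv$ is an edge, $M_0\cup M_x\cup M_y$ is always rainbow.

\medskip\noindent\textbf{Claim 1.} Every fresh edge leaving $A$ or $B$ ends in $V(M_0)$.

By Observation~\ref{basic}(i), a fresh edge $xy$ with $x\in A$ and $y\in B$ would extend $M_0\cup M_x\cup M_y$. A fresh edge from $x\in A$ to a vertex outside $A\cup B\cup V(M_0)$ would extend $M_0\cup M_x\cup M_v$. The case of $B$ is symmetric.

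\medskip
Call an edge leaving $B$ \textit{good} if it is fresh and its color is not $c(ux)$ for any $x\in A\setminus\{u\}$. Call an edge leaving $A$ \textit{good} if it is fresh and, in the case $b=3$, its color is not $c(vy)$ for any $y\in B\setminus\{v\}$.

\medskip\noindent\textbf{Claim 2.} There are no $pp'\in M_0$, $x\in A$ and $y\in B$ such that $xp$ and $yp'$ are both good.

Otherwise $(M_0\setminus\{pp'\})\cup\{xp,yp'\}\cup M_x$ is rainbow. If $b=3$, we can add $M_y$. If $b\ge5$, at most two colors of this matching occur inside the rainbow clique $B$, namely those of $xp$ and of the edge of $M_x\setminus M$. The clique $B\setminus\{y\}$ has three edge-disjoint perfect matchings, and we can add one that avoids both colors. In either case we get a rainbow matching of size $\delta$.

\medskip
For $g\in M_0$, let $f_A(g)$ be the number of good edges from $A$ to $g$, plus $1$ if the color $c(g)$ appears at $A$. Say that $g$ has \textit{type $A$} if good edges from $A$ reach both its ends. Define $f_B(g)$ and type $B$ similarly. By Claim 2, $B$ sends no good edge to an edge of type $A$, and vice versa. By maximality, neither clique is completely joined to $g$ by fresh edges. Together with Observation~\ref{basic}(iii), this gives, coordinatewise,
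\begin{equation}\label{types}
(f_A(g),f_B(g))\le
\begin{cases}
(2a-1,\,1)&\text{if $g$ has type $A$},\\
(1,\,2b-1)&\text{if $g$ has type $B$},\\
(a,\,b)&\text{otherwise}.
\end{cases}
\end{equation}
Let $t_A$ count the edges leaving $A$ that are not good and have no color of $M_0$, and define $t_B$ similarly. By Observation~\ref{basic}(i),
\[
t_B\le\frac{3(a-1)}2,\qquad t_A\le\frac{b-1}2\ \text{ if }b\ge5,\qquad t_A\le3\ \text{ if }b=3 .
\]
Let $\alpha$ and $\beta$ be the numbers of edges of types $A$ and $B$. Summing degrees over $A$, and using Claim 1 and \eqref{types}, we get
\[
a\delta\le a(a-1)+t_A+a|M_0|+(a-1)(\alpha-\beta).
\]
In terms of the integer $D=\alpha-\beta-\frac{b-a}2$, this inequality and its analogue for $B$ read
\begin{equation}\label{D}
(a-1)D\ge\frac{a+b}2-t_A,\qquad -(b-1)D\ge\frac{a+b}2-t_B .
\end{equation}
If $b\ge5$, the first gives $D\ge1$. The second then gives $t_B\ge\frac{a+b}2+b-1\ge2a-1$, a contradiction.

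So $a=b=3$. Now \eqref{D} forces $D=0$, $t_A=t_B=3$, and equality in \eqref{types} for every $g$. Write $B=\{v,y,y'\}$. Since $t_A=3$, some edge $xp$ with $x\in A$ and $p\notin A$ has color $c(vy)$. It is fresh but not good, and by Claim 1, $p$ lies on an edge $g=pp'\in M_0$. Neither $v$ nor $y$ is adjacent to $p$. Also, neither $vp'$ nor $yp'$ is a good edge: $M_v$ and $M_y$ avoid $c(vy)$, so the exchange in Claim 2 would apply.

Thus $y'$ is the only vertex of $B$ that can send good edges to $g$. Hence $f_B(g)\le3$ if $g$ has type $B$, and $f_B(g)\le2$ if it has neither type. Equality in \eqref{types} shows that $g$ has type $A$ and $f_A(g)=5$. If $c(g)$ appeared at a vertex of $A$, that vertex would differ from $x$, and we would have $f_A(g)\le4$. So the five pairs between $A$ and $g$ other than $xp$ are good edges. All six edges between $A$ and $g$ are then fresh, contradicting the maximality of $A$.
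\end{proof}

\section{Concluding remarks}

Ore's condition in Theorem~\ref{main} cannot be relaxed to P\'osa's condition that the degree sequence $d_1\le\dots\le d_n$ satisfies $d_i>i$ for all $i<n/2$. For large $s$, take a set $S$ of $s$ vertices adjacent to all others, an independent set $I$ of size $s+2$, and a set $K$ of size $6$. Join three vertices of $I$ to disjoint subsets of $K$ of sizes $1,2,3$, using the color sets $\{1\}$, $\{2,3\}$, $\{1,2,3\}$. Join two vertices of $K$ whenever their edges to $I$ have different colors, and give each edge not yet colored its own color. This strongly edge-colored graph satisfies P\'osa's condition, has minimum degree $n/2-4$, and is not exceptional. Yet every Hamilton cycle uses at least four edges between $I$ and $K$, so none is rainbow.

Theorem~\ref{PM} holds for every order, but our results on cycles and paths need $n$ to be large. The conjecture of Cheng, Sun, Tan and Wang therefore remains open for small $n$, and we do not know whether Theorem~\ref{main} holds for all $n\ge3$.

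\begin{thebibliography}{99}

\bibitem{Bondy} J. A. Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B} 11 (1971).

\bibitem{CSTW} Y. Cheng, Q. Sun, T. S. Tan and G. Wang, Rainbow Hamiltonian cycles in strongly edge-colored graphs, \emph{Discrete Math.} 342 (2019).

\bibitem{CTW} Y. Cheng, T. S. Tan and G. Wang, A note on rainbow matchings in strongly edge-colored graphs, \emph{Discrete Math.} 341 (2018).

\bibitem{CP} M. Coulson and G. Perarnau, A rainbow Dirac's theorem, \emph{SIAM J. Discrete Math.} 34 (2020).

\bibitem{DHJ} L. Ding, X. Hu and S. Jiang, Rainbow spanning structures in strongly edge-colored graphs, arXiv:2601.16084 (2026).

\bibitem{KLO} D. K\"uhn, J. Lapinskas and D. Osthus, Optimal packings of Hamilton cycles in graphs of high minimum degree, \emph{Combin. Probab. Comput.} 22 (2013).

\bibitem{LL} L. Li and X. Li, Rainbow edge-pancyclicity of strongly edge-colored graphs, \emph{Theoret. Comput. Sci.} 907 (2022).

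\bibitem{Ore} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960).

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968.

\bibitem{WYY} G. Wang, G. Yan and X. Yu, Existence of rainbow matchings in strongly edge-colored graphs, \emph{Discrete Math.} 339 (2016).

\bibitem{WQ} M. Wang and J. Qian, Rainbow vertex-pancyclicity of strongly edge-colored graphs, \emph{Discrete Math.} 344 (2021).

\bibitem{ZH} P. Zhao and F. Huang, Rainbow vertex pair-pancyclicity of strongly edge-colored graphs, \emph{Discrete Math. Theor. Comput. Sci.} 25:1 (2023), \#13.

\end{thebibliography}

\end{document}
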